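\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Short Proofs for Random Walks and Block Matrices]{Short Proofs for Time-Inhomogeneous Random Walks and Cokernels of Random Block Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Gorokhovsky. The first is a mixing bound for time-inhomogeneous random walks on finite groups, which we obtain from one orthogonal decomposition. The second is a universality theorem for cokernels of random integer matrices with independent blocks, which we obtain from a bound on a character and a count with three cases. The argument improves the condition on the blocks from $2\alpha_1+\alpha_2+2\beta<1$ to the optimal $\alpha_1+\alpha_2+\beta<1$, and it allows blocks of any shape.
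\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the two main results of Gorokhovsky \cite{Gor24}, one about random walks on groups and one about integer random matrices. There the first is a tool for the second. Here each gets a short proof of its own, and each comes out stronger.

Let $\mu_1,\dots,\mu_n$ be probability measures on a finite group $G$. The walk that takes independent steps with these laws ends with law $\nu_n=\mu_1*\dots*\mu_n$. Saloff-Coste and Z\'u\~niga \cite{SZ07} bounded the $L^2$ distance from $\nu_n$ to the uniform distribution $\pi$ by the product of the second-largest singular values of the steps. A step supported in a proper subgroup contributes a factor of $1$ to that product. The next theorem makes use of such steps.

\begin{theorem}\label{thm:intro-walks}
Let $\mathcal S$ be a set of normal subgroups that together generate $G$. For $L\in\mathcal S$ put $I_L=\{i\mid\langle\supp\mu_i\rangle=L\}$, and for $i\in I_L$ let $\sigma_i$ be the second-largest singular value of $*\mu_i$ on $L^2(L)$. Then
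\[
\|\nu_n-\pi\|\le\max_{L\in\mathcal S}\prod_{i\in I_L}\sigma_i.
\]
\end{theorem}

This is \cite[Theorem 1.1]{Gor24} with a maximum in place of a sum. We also prove the more general \cite[Theorem 2.1]{Gor24}, with smaller constants, as Theorem~\ref{thm:walks}.

We turn to matrices. Fix an integer $u\ge0$. Let $\lambda_u$ be the law of $Y=\prod_pY_p$, where the $Y_p$ are independent random finite abelian $p$-groups, one for each prime $p$, with
\[
\PP[Y_p\cong B]=\frac1{|B|^u|\Aut(B)|}\prod_{k>u}(1-p^{-k}).
\]
Wood \cite{Woo19} proved that $\lambda_u$ is the limiting law of $\coker(M)=\Z^n/M\Z^{n+u}$ when the entries of the $n\times(n+u)$ matrix $M$ are independent and none takes a value modulo a prime with probability above $1-\varepsilon$. Nguyen and Wood \cite[Theorem 4.1]{NW22} allowed $\varepsilon$ to decay as long as $n\varepsilon/\log n\to\infty$. For square $p$-adic matrices, Jung, Lee and Yu \cite{JLY26} reached $\varepsilon=c\log n/n$ for all $c>1$, and Shen \cite{She26} reached $n\varepsilon-\log n\to\infty$.

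Wood \cite[Open Problem 3.10]{Woo23} asked what happens when the entries are dependent. Rajagopal \cite{Raj26} surveys the known answers and treats certain linear dependences within columns. The answer in \cite{Gor24} concerns \emph{$(w,h,\varepsilon)$-balanced} matrices. These consist of independent blocks of width at most $w$ and height at most $h$, none too concentrated on a coset of a proper subgroup (Definition~\ref{def:balanced}). We prove the following.

\begin{theorem}\label{thm:intro-matrices}
Fix $u\ge0$. For each $n$, let $M_n$ be a $(w_n,h_n,\varepsilon_n)$-balanced $n\times(n+u)$ random integer matrix. Suppose that $w_n=O(n^{\alpha_1})$, $h_n=O(n^{\alpha_2})$ and $\varepsilon_n=\Omega(n^{-\beta})$, where $\alpha_1,\alpha_2,\beta\ge0$ and
\[
\alpha_1+\alpha_2+\beta<1.
\]
Then the law of $\coker(M_n)$ converges weakly to $\lambda_u$. That is, with $Y\sim\lambda_u$, for all integers $a\ge1$ and all finite abelian groups $H$ of exponent dividing $a$,
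\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\PP[\coker(M_n)\otimes\Z/a\Z\cong H]=\PP[Y\otimes\Z/a\Z\cong H].
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.2]{Gor24}, which assumes $2\alpha_1+\alpha_2<1-2\beta$. Example~\ref{ex:sharp} shows that the new range cannot be enlarged. The proof uses only the number of entries in a block: any partition of the entries into independent $\varepsilon_n$-balanced sets of size at most $b_n$ will do, provided $n\varepsilon_n/(b_n\log n)\to\infty$ (Theorem~\ref{thm:moments}).

As in \cite{Gor24}, we compute the expected number of surjections from the cokernel to a finite group and then apply Wood's moment theorem. This is the only result we quote beyond textbook facts. The computation in \cite{Gor24} treats one strip of columns at a time as a random walk, sorts maps into codes and non-codes of each depth, and multiplies the resulting estimates. We take the Fourier transform of the whole matrix instead. A character that involves $d$ entries involves at least $d/b$ blocks, so its expectation decays exponentially in $d\varepsilon/b$ (Lemma~\ref{lem:fourier}). After this observation the blocks play no further role. What remains is a deterministic count (Lemma~\ref{lem:count}).

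Several ingredients come from earlier work. The estimate for a single character is Wood's \cite[Lemma 2.2]{Woo19}. Passing to the subgroup generated by what occurs often is a device used in \cite{Gor24}, and it is related to Wood's notion of depth. The closest precedent for Lemma~\ref{lem:count} is \cite{JLY26}. For independent entries, that paper already replaces codes by a double sum over tuples of elements and tuples of characters, analyzed through maximal mutually annihilating sets. Our count takes the same point of view, and is brief because it does not pursue the best constant in front of $\log n$. Finally, the spaces of functions constant on cosets in Section~\ref{sect:walks} are those used in \cite{Gor24}.

\subsection{Notation and Terminology}

For a finite group $G$, the space $L^2(G)$ consists of the real functions on $G$, with $\|\phi\|^2=\sum_g\phi(g)^2$. Convolution is given by $(\phi*\mu)(g)=\sum_x\phi(gx^{-1})\mu(x)$, and $*\mu$ is the operator $\phi\mapsto\phi*\mu$. Singular values are counted with multiplicity. On the trivial group we take the second-largest one to be $0$. Empty products equal $1$.

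If $G$ is finite abelian, $\widehat G$ is its group of complex characters. For subgroups $H\le G$ and $K\le\widehat G$, we write $H^\perp\le\widehat G$ and $K^\perp\le G$ for their annihilators. Recall that $|H||H^\perp|=|G|$ and $(H^\perp)^\perp=H$. The set of surjective homomorphisms $X\to G$ is $\Sur(X,G)$, and $[n]=\{1,\dots,n\}$. Asymptotic notation refers to $n\to\infty$ with $G$ and $u$ fixed.

\section{Random Walks}\label{sect:walks}

We begin with the general form of Theorem~\ref{thm:intro-walks}. It is stated in \cite{Gor24} for a chain of surjections $G=G_0\to G_1\to\dots\to G_k=\{1\}$, which we describe by the kernels of the maps $G\to G_j$.

\begin{theorem}\label{thm:walks}
Let $\{1\}=K_0\le K_1\le\dots\le K_k=G$ be normal subgroups of a finite group $G$. Put $G_j=G/K_j$ and $H_j=K_j/K_{j-1}\le G_{j-1}$. Let $\mu_1,\dots,\mu_n$ be probability measures on $G$, and let $I_j$ be the set of $i$ for which the image of $\mu_i$ in $G_{j-1}$ has support generating $H_j$. For $i\in I_j$, let $\sigma_{ij}$ be the second-largest singular value of convolution by this image on $L^2(H_j)$. Then
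\[
\|\mu_1*\dots*\mu_n-\pi\|^2\le\sum_{j=1}^k\frac{|G_{j-1}|-|G_j|}{|G|}\prod_{i\in I_j}\sigma_{ij}^2.
\]
\end{theorem}

The bound in \cite{Gor24} has the larger numerators $|G_{j-1}|-1$.

We need two facts about a probability measure $\mu$. First, $\|\phi*\mu\|\le\|\phi\|$, since $\phi*\mu$ is an average of translates of $\phi$. Second, suppose $\mu$ is supported in a subgroup $L$. On $L^2(L)$, both $*\mu$ and its adjoint fix the constants, so the second-largest singular value $\sigma$ is the norm of $*\mu$ on functions with sum zero. On $L^2(G)$, the operator $*\mu$ acts on each left coset of $L$ separately, just as it acts on $L$. Hence
\begin{equation}\label{eq:contract}
\|\phi*\mu\|\le\sigma\|\phi\|\quad\text{whenever $\phi$ sums to zero on every left coset of $L$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:walks}]
Let $\pi_j$ be the uniform distribution on $K_j$, and put $\nu_i=\pi_0*\mu_1*\dots*\mu_i$. The operator $*\pi_j$ is the orthogonal projection onto the functions constant on cosets of $K_j$. These spaces are nested, so the terms of
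\[
\nu_n-\pi=\sum_{j=1}^k\nu_n*(\pi_{j-1}-\pi_j)
\]
are orthogonal. Fix $j$ and put $\phi_i=\nu_i*(\pi_{j-1}-\pi_j)$. Then
\[
\|\phi_0\|^2=\frac1{|K_{j-1}|}-\frac1{|K_j|}=\frac{|G_{j-1}|-|G_j|}{|G|}.
\]
By normality, $\pi_{j-1}$ and $\pi_j$ commute with every measure. Thus $\phi_i=\phi_{i-1}*\mu_i$, and $\|\phi_i\|\le\|\phi_{i-1}\|$ for all $i$.

Each $\phi_i$ is constant on cosets of $K_{j-1}$ and sums to zero on cosets of $K_j$. We may therefore regard it as a function on $G_{j-1}$ that sums to zero on cosets of $H_j$. This rescales all norms by a common factor and replaces $\mu_i$ by its image. Now \eqref{eq:contract} gives $\|\phi_i\|\le\sigma_{ij}\|\phi_{i-1}\|$ for $i\in I_j$. So $\|\phi_n\|^2\le\|\phi_0\|^2\prod_{i\in I_j}\sigma_{ij}^2$, and we sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-walks}]
Write $\mathcal S=\{L_1,\dots,L_k\}$ and use the decomposition above with $K_j=L_1\cdots L_j$. Since $\phi_i$ is constant on cosets of $K_{j-1}$, its average over $gL_j$ equals its average over $gL_jK_{j-1}=gK_j$, which is zero. So \eqref{eq:contract} applies in $G$ itself and gives $\|\phi_n\|\le\|\phi_0\|\prod_{i\in I_{L_j}}\sigma_i$. The $k$ weights $\|\phi_0\|^2$ add up to $1-1/|G|$, and the bound follows.
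\end{proof}

\section{Universality for Random Groups}\label{sect:universality}

We now prove Theorem~\ref{thm:intro-matrices}. The following result of Wood reduces it to a computation of moments.

\begin{theorem}[{\cite[Theorem 3.1 and Lemma 3.2]{Woo19}}]\label{thm:wood}
Let $X_n$ be random finitely generated abelian groups such that $\E[\#\Sur(X_n,G)]\to|G|^{-u}$ for every finite abelian group $G$. Let $Y\sim\lambda_u$. Then
\[
\PP[X_n\otimes\Z/a\Z\cong H]\to\PP[Y\otimes\Z/a\Z\cong H]
\]
for all $a\ge1$ and all finite abelian groups $H$ of exponent dividing $a$.
\end{theorem}

\subsection{Balanced elements}

The first and last notions in the next definition are from \cite{Gor24}.

\begin{definition}\label{def:balanced}
A random element of a group is \emph{$\varepsilon$-balanced} if it lies in each coset of each proper subgroup with probability at most $1-\varepsilon$.

An $n\times m$ random integer matrix $M$ is \emph{$(b,\varepsilon)$-balanced} if $[n]\times[m]$ has a partition into \emph{blocks} $B$ of size at most $b$ such that the vectors $M_B=(M_{ij})_{(i,j)\in B}$ are independent and each is $\varepsilon$-balanced in $\Z^B$.

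It is \emph{$(w,h,\varepsilon)$-balanced} if this holds with the blocks $P\times Q$, where $P$ runs over a partition of $[n]$ into sets of size at most $h$, and $Q$ over a partition of $[m]$ into sets of size at most $w$.
\end{definition}

In particular, a $(w,h,\varepsilon)$-balanced matrix is $(wh,\varepsilon)$-balanced. We use the hypothesis only through the following lemma.

\begin{lemma}\label{lem:fourier}
Let $M$ be $(b,\varepsilon)$-balanced and let $q\ge2$. Let $z_{ij}$ be $q$th roots of unity, exactly $d$ of which differ from $1$. Then
\[
\Big|\E\prod_{i,j}z_{ij}^{M_{ij}}\Big|\le\exp\Big(-\frac{4\varepsilon d}{q^2b}\Big).
\]
\end{lemma}

\begin{proof}
The expectation is the product over blocks $B$ of $\E\,\psi_B(M_B)$, where $\psi_B(x)=\prod_{(i,j)\in B}z_{ij}^{x_{ij}}$ is a character of $\Z^B$. Every factor has modulus at most $1$, and at least $d/b$ of the characters are nontrivial. Take a nontrivial $\psi_B$, and let $M_B'$ be an independent copy of $M_B$. The kernel of $\psi_B$ is a proper subgroup, so conditioning on $M_B'$ shows that $\psi_B(M_B-M_B')\ne1$ with probability at least $\varepsilon$. A $q$th root of unity other than $1$ has real part at most $1-8/q^2$. Therefore
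\[
|\E\,\psi_B(M_B)|^2=\E\operatorname{Re}\psi_B(M_B-M_B')\le1-8\varepsilon/q^2\le e^{-8\varepsilon/q^2}.\qedhere
\]
\end{proof}

\subsection{A bound for all maps at once}

Fix a finite abelian group $G$ of order $q\ge2$, and put $m=n+u$. For $f\in G^n$ and $\chi\in\widehat G^m$, define
\[
d(f,\chi)=\#\{(i,j)\in[n]\times[m]\mid\chi_j(f_i)\ne1\}.
\]
We say that $f$ \emph{generates} if its coordinates generate $G$. We write $\chi\ne1$ if some $\chi_j$ is nontrivial.

\begin{lemma}\label{lem:count}
If $\tau=\tau_n>0$ satisfies $n\tau/\log n\to\infty$, then
\[
\sum_{f\text{ generates}}\ \sum_{\chi\ne1}e^{-\tau d(f,\chi)}=o(q^m).
\]
\end{lemma}

\begin{proof}
Define $T>0$ by $\tau T^2=n\log n$. The hypothesis says that $T=o(n)$. Call a value \emph{frequent} if it occurs at least $T$ times among the coordinates of $f$, or of $\chi$. Let $H\le G$ be generated by the frequent values of $f$, and $K\le\widehat G$ by the frequent values of $\chi$.

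Call a coordinate $f_i\notin H$ or $\chi_j\notin K$ \emph{stray}, and let $s$ be the total number of stray coordinates. Their values are not frequent, so $s\le2qT$. Choosing first the stray positions and then all the values, we see that the number of pairs $(f,\chi)$ with given $H$, $K$ and $s$ is at most
\begin{equation}\label{eq:count}
\binom{n+m}{s}q^s\,(|H||K|)^m.
\end{equation}
The number of choices for $(H,K)$ does not depend on $n$. So we fix $H$ and $K$ and show that their contribution is $o(q^m)$.

\emph{Case 1: $K\not\subseteq H^\perp$.} Some frequent value of $\chi$ is nontrivial on some frequent value of $f$, so $d(f,\chi)\ge T^2$. There are $q^{n+m}$ pairs in all, so the contribution is at most
\[
q^{n+m}e^{-\tau T^2}=q^m(q/n)^n=o(q^m).
\]

\emph{Case 2: $K\subsetneq H^\perp$.} Here $|H||K|\le q/2$. We bound each term of the sum by $1$, and use \eqref{eq:count} and the inequality $\sum_{s\le S}\binom Ns\le(eN/S)^S$ for $0<S\le N$. Since $2qT=o(n)$, the contribution is at most
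\[
(q/2)^m\sum_{s\le2qT}\binom{n+m}{s}q^s=(q/2)^me^{o(n)}=o(q^m).
\]

\emph{Case 3: $K=H^\perp$.} Here $|H||K|=q$ and $H=K^\perp$. If $f_i$ is stray, then some frequent value of $\chi$ is nontrivial on it, so row $i$ contains at least $T$ of the positions counted by $d(f,\chi)$. Likewise, if $\chi_j$ is stray, then it is nontrivial on some frequent value of $f$, so column $j$ contains at least $T$ of them. Each position lies in one row and one column, so $d(f,\chi)\ge sT/2$.

Moreover $s\ge1$. Indeed, if $s=0$, then $H=G$ because $f$ generates, so $K$ is trivial and $\chi=1$. By \eqref{eq:count}, the contribution is at most
\[
q^m\sum_{s\ge1}\big((n+m)\,q\,e^{-\tau T/2}\big)^s.
\]
This is $o(q^m)$, because $e^{-\tau T/2}=n^{-n/(2T)}$ and $n/T\to\infty$.
\end{proof}

\subsection{Computing the moments}

The two lemmas give the moments directly.

\begin{theorem}\label{thm:moments}
Fix $u\ge0$. Let $M_n$ be $(b_n,\varepsilon_n)$-balanced $n\times(n+u)$ random integer matrices with
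\[
\frac{n\varepsilon_n}{b_n\log n}\to\infty.
\]
Then $\E[\#\Sur(\coker(M_n),G)]\to|G|^{-u}$ for every finite abelian group $G$. Consequently \eqref{eq:limit} holds.
\end{theorem}

\begin{proof}
Write $M=M_n$, $m=n+u$ and $q=|G|$. The case $q=1$ is trivial, so assume $q\ge2$. Surjections $\coker(M)\to G$ correspond to generating tuples $f\in G^n$ such that $\sum_iM_{ij}f_i=0$ for all $j$. By orthogonality of characters,
\[
\E[\#\Sur(\coker(M),G)]=q^{-m}\sum_{f\text{ generates}}\ \sum_{\chi\in\widehat G^m}\E\prod_{i,j}\chi_j(f_i)^{M_{ij}}.
\]
A tuple that does not generate lies in a proper subgroup, so there are $O((q/2)^n)$ of them. The terms with $\chi=1$ therefore contribute $q^{-m}(q^n-o(q^n))=q^{-u}+o(1)$.

By Lemma~\ref{lem:fourier}, each remaining expectation has modulus at most $e^{-\tau d(f,\chi)}$, where $\tau=4\varepsilon_n/(q^2b_n)$. By Lemma~\ref{lem:count}, these terms contribute $o(1)$. This gives the limit of the moments, and Theorem~\ref{thm:wood} gives \eqref{eq:limit}.
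\end{proof}

The same moment computation applies to matrices over $\Z/a\Z$ when $aG=0$, and to matrices over $\Z_p$ when $G$ is a $p$-group.

\subsection{Weak convergence and proof of Theorem~\ref{thm:intro-matrices}}

Following \cite{Gor24}, we work with isomorphism classes of abelian groups $X$ for which $X\otimes\Z/a\Z$ is finite for all $a\ge1$. The topology has the basis $U_{a,H}=\{X\mid X\otimes\Z/a\Z\cong H\}$.

\begin{proof}[Proof of Theorem~\ref{thm:intro-matrices}]
The matrix $M_n$ is $(w_nh_n,\varepsilon_n)$-balanced, and
\[
\frac{n\varepsilon_n}{w_nh_n\log n}=\Omega\Big(\frac{n^{1-\alpha_1-\alpha_2-\beta}}{\log n}\Big)\to\infty.
\]
So Theorem~\ref{thm:moments} gives \eqref{eq:limit}.

To see that this is weak convergence, let $U$ be open, and let $V_k$ be the union of those sets $U_{k!,H}$ that lie in $U$. This union is countable and disjoint, so \eqref{eq:limit} and Fatou's lemma give $\liminf_n\PP[\coker(M_n)\in U]\ge\lambda_u(V_k)$. The sets $V_k$ increase to $U$, so the lower limit is at least $\lambda_u(U)$. This is the portmanteau criterion.
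\end{proof}

\subsection{Sharpness}

We finish by showing that Theorem~\ref{thm:intro-matrices} fails for all other exponents in $[0,1)$, and that the logarithm in Theorem~\ref{thm:moments} is needed.

\begin{example}\label{ex:sharp}
Let $\varepsilon\le1/8$. Cut an $n\times(n+u)$ matrix into $\lceil n/h\rceil\lceil(n+u)/w\rceil$ blocks of height at most $h$ and width at most $w$. Independently, let each block be $0$ with probability $1-4\varepsilon$, and otherwise let it be $xy^{\mathsf T}$ for independent uniform $0/1$ vectors $x$ and $y$.

This matrix is $(w,h,\varepsilon)$-balanced. Indeed, a coset of a proper subgroup of $\Z^B$ lies in a level set of a nonzero linear form modulo some prime $p$. On $xy^{\mathsf T}$ this form equals $x^{\mathsf T}Ay$ for a nonzero matrix $A$ over $\Z/p\Z$. We have $Ay\ne0$ with probability at least $1/2$, and then $x^{\mathsf T}Ay\ne0$ with conditional probability at least $1/2$. So on a block the form is nonzero with probability at least $\varepsilon$, and zero with probability at least $1-4\varepsilon\ge\varepsilon$.

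Now let $\alpha_1,\alpha_2,\beta\in[0,1)$ have sum at least $1$. Take $w=\lceil n^{\alpha_1}\rceil$, $h=\lceil n^{\alpha_2}\rceil$ and $\varepsilon=n^{-\beta}/20$. The expected number of nonzero blocks is at most $(1/5+o(1))n$, and each has rank one. By Markov's inequality, for large $n$ the matrix has rank at most $n/2$ with probability at least $1/2$. On this event $\coker(M_n)\otimes\Z/2\Z$ has dimension at least $n/2$, so \eqref{eq:limit} fails.

Alternatively, take $h=1$, $w=b$ and $\varepsilon=b\log n/(20n)$, for any integers $b=b_n\ge1$ that keep $\varepsilon\le1/8$. The rows are independent, and for large $n$ each vanishes with probability at least $(1-4\varepsilon)^{2n/b}\ge n^{-4/5}$. The number of zero rows tends to infinity in probability, and again \eqref{eq:limit} fails.
\end{example}

\begin{thebibliography}{Woo23}

\bibitem[Gor24]{Gor24}
E. Gorokhovsky, \emph{Time-inhomogeneous random walks on finite groups and cokernels of random integer block matrices}, arXiv:2405.11435.

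\bibitem[JLY26]{JLY26}
J. Jung, J. Lee and M. Yu, \emph{Sharp threshold for universality of cokernels of classical random matrix models over the $p$-adic integers}, arXiv:2603.12879.

\bibitem[NW22]{NW22}
H. H. Nguyen and M. M. Wood, \emph{Random integral matrices: universality of surjectivity and the cokernel}, Invent. Math. \textbf{228} (2022), 1--76.

\bibitem[Raj26]{Raj26}
I. Rajagopal, \emph{Universality for cokernels of partially random integral matrices}, arXiv:2607.06952.

\bibitem[SZ07]{SZ07}
L. Saloff-Coste and J. Z\'u\~niga, \emph{Convergence of some time inhomogeneous Markov chains via spectral techniques}, Stochastic Process. Appl. \textbf{117} (2007), 961--979.

\bibitem[She26]{She26}
J. Shen, \emph{Universality thresholds for $p$-adic roots}, arXiv:2612.14187.

\bibitem[Woo19]{Woo19}
M. M. Wood, \emph{Random integral matrices and the Cohen--Lenstra heuristics}, Amer. J. Math. \textbf{141} (2019), 383--398.

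\bibitem[Woo23]{Woo23}
M. M. Wood, \emph{Probability theory for random groups arising in number theory}, Proceedings of the International Congress of Mathematicians 2022, EMS Press, 2023.

\end{thebibliography}

\end{document}
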